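\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremannounce}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Vc}{\mathsf{Vec}}
\newcommand{\Lat}{\mathsf{Lat}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
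\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Locally compact modules over arbitrary rings]{On the $K$-theory of locally compact modules\\ over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling identified the relative $K$-groups in the ETNC for a regular order with the $K$-groups of locally compact modules. We extend the underlying fiber sequence in two ways. For every associative ring we prove a local-global sequence with a rational, a real and a non-archimedean term. For a large class of rings, which need not satisfy a polynomial identity, we obtain a sequence involving only the $K$-theory of division rings. The class contains all orders, iterated Ore extensions, enveloping algebras, and the group rings of polycyclic groups and of $\operatorname{SL}_n(\Z)$ for $n\geq3$.
\end{abstract}
\maketitle

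\section{Introduction}

\subsection{Where does an equivariant volume live?}

Let $R$ be a ring and $\LCA_R$ the exact category of locally compact right $R$-modules. For $R=\Z$, its universal determinant functor is the Haar measure. Braunling \cite{Br19} therefore proposed to view $K_1(\LCA_R)$ as the group of equivariant volumes. His main theorem concerns a regular order $\mathfrak{A}$ in a finite-dimensional semisimple $\Q$-algebra $A$. It gives a fiber sequence
\begin{equation}\label{eq_source}
K(\mathfrak{A})\longrightarrow K(A_{\R})\longrightarrow K(\LCA_{\mathfrak{A}}),
\end{equation}
so that $K_1(\LCA_{\mathfrak{A}})$ is the relative group $K_0(\mathfrak{A},\R)$ of the equivariant Tamagawa number conjecture (ETNC) \cite{BF}.

The right-hand term makes sense for every ring, for instance for the group ring of an infinite group. Our first result needs no hypothesis. For $F=\Z,\Q,\R$ let $\Rep_F(R)$ be the category of right $R\otimes F$-modules which are finitely generated over $F$. Write $\LCA_{R,tt}$ for the topological torsion modules and $\LCA_{R,p}$ for the topological $p$-torsion modules. Throughout, $K$ denotes Quillen's $K$-theory spectrum.

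\begin{theoremannounce}
For every ring $R$ there is a fiber sequence
\[
K(\Rep_{\Q}(R))\longrightarrow K(\Rep_{\R}(R))\oplus K(\LCA_{R,tt})\longrightarrow K(\LCA_R).
\]
If $R$ is finitely generated, then $K(\LCA_{R,tt})\simeq\bigoplus_pK(\LCA_{R,p})$.
\end{theoremannounce}

See Theorem \ref{thm_all}. The first map is given by tensoring with the ad\`eles. The vanishing of the composite is a reciprocity law as in \cite[\S13]{Br19}, and the theorem says that this law accounts for all relations between the real and the non-archimedean part.

To evaluate the non-archimedean part as well, we need a substitute for $A_{\R}$. Call a locally compact module a \emph{vector module} if it has no non-zero compact submodule and no proper open submodule. Call a discrete module $\Lambda$ a \emph{lattice module} if it maps with finite kernel onto a discrete cocompact submodule of a vector module $\Lambda_\infty$. We write $\Vc_R$ and $\Lat_R$ for these categories.

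A ring is \emph{constructible} if it arises from $\Z$ by finitely many quotients, finite extensions and almost normalizing extensions (Definition \ref{def_constr}). Examples are all orders, iterated Ore extensions of $\Z$, Weyl algebras, enveloping algebras of Lie rings of finite type as $\Z$-modules, and group rings of polycyclic-by-finite groups. The following is our main theorem.

\begin{theoremannounce}
Suppose $R$ is constructible. Then $\Vc_R$ is an abelian category of finite length, and there is a fiber sequence
\[
K(\Lat_R)\xrightarrow{\ \Lambda\mapsto\Lambda_\infty\ }K(\Vc_R)\longrightarrow K(\LCA_R).
\]
It yields a long exact sequence
\[
\cdots\to\bigoplus_{\Lambda}K_n(\Delta_\Lambda)\to\bigoplus_{V}K_n(\Delta_V)\oplus\bigoplus_{T}K_{n-1}(\Delta_T)\to K_n(\LCA_R)\to\bigoplus_{\Lambda}K_{n-1}(\Delta_\Lambda)\to\cdots
\]
Here $V$ runs through the simple vector modules, $T$ through the finite simple modules, and $\Lambda$ through the simple objects of $\Lat_R$ modulo finite modules. In each case $\Delta$ is the division ring of endomorphisms. Each $\Delta_V$ is a finite field or is finite-dimensional over a local field.
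\end{theoremannounce}

This combines Theorems \ref{thm_constr}, \ref{thm_tame} and \ref{thm_les}. For an order, the lattice modules are the finitely generated modules and the vector modules are the finitely generated $A_{\R}$-modules. So we recover Sequence \ref{eq_source}, as well as its $G$-theory version for non-regular orders. The finite fields among the $\Delta_V$ do not occur for algebras which are finite over a finitely generated central subring. They do occur for a polycyclic group, and there they give direct summands of $K(\LCA_R)$; see \S\ref{subsect_sol}.

For arithmetic groups of higher rank, the original sequence survives without any non-archimedean correction.

\begin{theoremannounce}
Let $\mathbf{G}$ be a simply connected, absolutely simple Chevalley group of rank $\geq2$, let $\mathcal{O}$ be the ring of integers of a number field, and let $\Gamma\subseteq\mathbf{G}(\mathcal{O})$ have finite index. Then there is a fiber sequence
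\[
K(\Rep_{\Z}(\Z[\Gamma]))\xrightarrow{\ -\otimes\R\ }K(\Rep_{\R}(\Z[\Gamma]))\longrightarrow K(\LCA_{\Z[\Gamma]}).
\]
\end{theoremannounce}

See Theorems \ref{thm_arith} and \ref{thm_tame}. The last two results rest on a structural property of the ring, which we call tameness. Among finitely generated metabelian groups, it holds exactly for the polycyclic ones (Proposition \ref{prop_metab}). We do not know whether it holds for all finitely generated Noetherian rings. For a general ring we do not evaluate $K(\LCA_{R,tt})$. Also, since we use d\'evissage, we make no claim about other localizing invariants.

\section{What was known before?}

The first computation of this kind, for $R=\Z$, is due to Clausen \cite{Cl}. Braunling treated rings of integers \cite{Br17} and then orders \cite{Br19}. A shorter proof for orders was given by Braunling, Henrard and van Roosmalen \cite{BHR1}. For Gorenstein orders one can replace $G$-theory by $K$-theory at the price of shrinking the category \cite{Br20}. Ad\`elic sequences are known for number fields \cite{AB}, semisimple $\Q$-algebras \cite{BHR2}, rings of $S$-integers \cite{Br23} and varieties over number fields \cite{Br25}. In all these cases the rings are finite over a central subring. Like these papers, we dispose of compact and of discrete modules by Eilenberg swindles.

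On the topological side, the closest work is Cornulier's study \cite{Co} of locally compact modules over abelian groups, where Euclidean and contractable modules play the role of our vector modules. Lemma \ref{lem_split} generalizes the canonical filtration of Hoffmann and Spitzweck \cite{HS}. The device of minimizing an index, used in Lemma \ref{lem_willis} and Theorem \ref{thm_les}, comes from Willis's theory of tidy subgroups \cite{Wi}. Lemma \ref{lem_resdisc} adapts an argument for residually discrete groups, see Caprace--Monod \cite{CM}. For arithmetic groups, the essential input is a theorem of Shalom and Willis \cite{SW}.

\subsection{Strategy of proof}

Over an order, vector modules are injective and projective, and every module has an open submodule which is compactly generated as a group. Both facts fail for general rings. We proceed as follows.

\begin{itemize}
\item We embed $\LCA_R$ in an abelian category and use Quillen's theorems there. This gives an excision statement which requires no projective or injective objects (\S\ref{sect_framework}).
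\item We isolate three structural properties which imply the main theorem (\S\ref{sect_vector}).
\item We show that these properties pass from a ring $B$ to suitable larger rings $S$. The vector part of a module over $B$ is canonical, and so inherits an action of $S$ (\S\ref{sect_split}). On the remaining part $B$ acts equicontinuously, and we can study a new generator of $S$ by itself (\S\ref{sect_operator}).
\end{itemize}

\section{Categorical framework}\label{sect_framework}

\subsection{Basics}

We fix a universe. Rings are associative, unital and discrete. Noetherian means left and right Noetherian. A \emph{module} is a right module with a locally compact Hausdorff group topology such that every ring element acts continuously. Morphisms are continuous, and submodules are closed unless we say otherwise. The category $\LCA_R$ is quasi-abelian, with kernels and cokernels computed on underlying groups \cite{HS}. A morphism $f\colon M\to N$ is \emph{strict} if it identifies $M/\ker f$ with a closed submodule of $N$. Pontryagin duality $(-)^\vee$ is an exact anti-equivalence between $\LCA_R$ and $\LCA_{R^{op}}$.

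A module is \emph{topological torsion} if it and its dual are totally disconnected. Equivalently, it has a profinite open subgroup with torsion quotient. It is \emph{topological $p$-torsion} if it has an open pro-$p$ subgroup with $p$-primary quotient.

An \emph{immersion} is a morphism with discrete kernel. A \emph{local isomorphism} is an open immersion; it need not be injective or surjective. Local isomorphisms are strict, and both classes are stable under composition and pullback. We put
\[
M^\circ:=\bigcap\{\text{open submodules of }M\},\qquad M^b:=\bigcup\{\text{compact submodules of }M\}.
\]
The latter is a submodule, a priori not closed. We say that $M$ has \emph{no small submodules} if some neighbourhood of zero contains no non-zero submodule. This property passes to extensions, and to the source of an immersion into $M$.

We call $M$ \emph{locally profinite} (over $R$) if its compact open submodules form a neighbourhood basis of zero. Equivalently, $M$ is totally disconnected and $R$ acts equicontinuously. This property passes to submodules and quotients. A \emph{profinite} module is a compact locally profinite one. These are the duals of the discrete modules which are \emph{locally finite}, i.e. unions of finite submodules.

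\begin{lemma}\label{lem_resdisc}
Let $R$ be a finitely generated ring and $f\colon N\to M$ an immersion with $M^\circ=0$. Then $N$ is locally profinite.
\end{lemma}

\begin{proof}
The identity component of $N$ lies in $\ker f$, so $N$ is totally disconnected. Let $L\subseteq N$ be any compact open subgroup with $L\cap\ker f=0$. Let $x_1,\dots,x_k$ generate $R$, and let $L'$ be the open subgroup of those $l\in L$ with $lx_i\in L$ for all $i$. As $O$ runs through the open submodules of $M$, the compact groups $L\cap f^{-1}(O)$ form a filtered family with trivial intersection. Hence one of them lies in $L'$. It is then stable under all $x_i$, so it is a compact open submodule inside $L$.
\end{proof}

\subsection{Excision}

A \emph{Serre class} is a non-empty full subcategory $\sE\subseteq\LCA_R$ which contains the middle term of an exact sequence if and only if it contains both outer terms. It is again quasi-abelian. We write $\sE_C$ and $\sE_D$ for its compact and its discrete objects. By the Eilenberg swindle, $K(\sE_C)=0$ if $\sE_C$ is closed under countable products, and $K(\sE_D)=0$ if $\sE_D$ is closed under countable sums.

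We use the \emph{left heart} of $\sE$, see \cite[\S1.2]{Sch} or \cite[Appendix B]{BVdB}, and \cite{BR} for locally compact abelian groups. This is an abelian category $\sH$ containing $\sE$ as a full subcategory which is closed under subobjects and extensions. Every object of $\sH$ is a quotient of an object of $\sE$. A short sequence in $\sE$ is exact if and only if it is exact in $\sH$. Note that every injective morphism of $\sE$, strict or not, defines a subobject in $\sH$.

\begin{proposition}\label{prop_exc}
Let $\sE'\subseteq\sE$ be Serre classes. Let $\sA\subseteq\sE$ be a full additive subcategory in which every morphism is strict, with kernel and cokernel in $\sA$. Assume:
\begin{enumerate}
\item if $N\to M$ is an injective morphism in $\sE$ and $M\in\sE'$, then $N\in\sE'$;
\item every $M\in\sE$ receives a strict morphism $A\oplus N\to M$ with $A\in\sA$, such that $N$, the kernel and the cokernel lie in $\sE'$.
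\end{enumerate}
Then the following square of spectra is cocartesian:
\[
\xymatrix{K(\sA\cap\sE')\ar[r]\ar[d]&K(\sA)\ar[d]\\ K(\sE')\ar[r]&K(\sE).}
\]
\end{proposition}

\begin{proof}
(Step 1) Let $\sH_0\subseteq\sH$ consist of the quotients of objects of $\sE'$. By (1) it is closed under subobjects, and it is clearly closed under quotients and finite sums. Let $\sH'$ consist of the objects with a finite filtration whose graded pieces lie in $\sH_0$. This is a Serre subcategory of $\sH$. Resolution and d\'evissage \cite[Theorems 3 and 4]{Qu} give
\[
K(\sE)\simeq K(\sH),\qquad K(\sE')\simeq K(\sH_0)\simeq K(\sH').
\]

(Step 2) We claim that $\sE\cap\sH'=\sE'$. By induction on the length of a filtration, it suffices to consider $M\in\sE$ with a subobject $N\in\sE'$ and an epimorphism $P\to M/N$ with $P\in\sE'$. The fiber product $M\times_{M/N}P$ is an extension of $P$ by $N$, so it lies in $\sE'$. Its projection to $M$ is an epimorphism in $\sH$ with kernel in $\sE$, hence an admissible epic. Thus $M\in\sE'$.

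(Step 3) We claim that the exact functor of abelian categories
\begin{equation}\label{eq_equiv}
\sA/(\sA\cap\sE')\longrightarrow\sH/\sH'
\end{equation}
is an equivalence. By Step 2 it kills no non-zero object, so it is faithful. By (2), every $M\in\sE$ receives a morphism from an object of $\sA$ which is invertible modulo $\sH'$.

Let $A_1,A_2\in\sA$. A morphism between them in $\sH/\sH'$ is given by a roof $A_1\leftarrow X\to A_2$ whose left leg is invertible modulo $\sH'$. Replacing $X$ by its image in $A_1\oplus A_2$, we may assume $X\in\sE$. By the preceding remark we may then assume $X\in\sA$. Thus the functor is full. Its essential image contains $\sE$ and is closed under cokernels, so it is everything.

By the localization theorem \cite[Theorem 5]{Qu}, the cofibers of the two rows of our square are the $K$-theories of the two sides of \eqref{eq_equiv}. This finishes the proof.
\end{proof}

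\begin{corollary}\label{cor_exc}
Let $\sE'\subseteq\sE$ be Serre classes.
\begin{enumerate}
\item Assume condition (1) of Proposition \ref{prop_exc}, and that every $M\in\sE$ has a compact submodule with quotient in $\sE'$. If $K(\sE_C)=0$, then $K(\sE'_C)\to K(\sE')\to K(\sE)$ is a fiber sequence.
\item Assume that $N\in\sE'$ whenever $M\to N$ is a morphism in $\sE$ with dense image and $M\in\sE'$. Assume that every $M\in\sE$ has an open submodule in $\sE'$. If $K(\sE_D)=0$, then $K(\sE'_D)\to K(\sE')\to K(\sE)$ is a fiber sequence.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $\sA=\sE_C$. Part (2) is the Pontryagin dual of (1).
\end{proof}

\section{Vector modules and Lie modules}\label{sect_vector}

\begin{definition}
A module $V$ is a \emph{vector module} if $V^b=0$ and $V^\circ=V$. It is \emph{rigid} if, for every immersion $N\to V$, the submodule $N^\circ$ is open in $N$ and $N^\circ\to V$ is a closed embedding. A \emph{Lie module} is a module which receives a local isomorphism from a vector module.
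\end{definition}

In the definition of rigidity, $N^\circ$ is then itself a vector module. Duality preserves vector modules. It exchanges the lattice modules of the introduction with the compact Lie modules.

\begin{definition}\label{def_tame}
A finitely generated ring $R$ is \emph{tame} if the following hold over $R$ and over $R^{op}$.
\begin{itemize}
\item[(T1)] Every module has submodules $C\subseteq U$ such that $C$ is compact, $U$ is open and $U/C$ is a vector module.
\item[(T2)] Every vector module is rigid.
\item[(T3)] An extension of Lie modules is a Lie module.
\end{itemize}
\end{definition}

This notion is unrelated to tame representation type.

\begin{example}
The ring $\Z$ is tame. Its vector modules are the groups $\R^n$, and its Lie modules are the abelian Lie groups, i.e. the groups without small subgroups. Property (T1) is the principal structure theorem, and (T3) is clear. The source of an immersion into $\R^n$ is a Lie group which contains no circle, and this gives (T2).
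\end{example}

\begin{lemma}\label{lem_nss}
Over a finitely generated ring, Lie modules have no small submodules, and lattice modules are finitely generated.
\end{lemma}

\begin{proof}
Let $\pi\colon V\to M$ be a local isomorphism from a vector module, injective on a neighbourhood $U'$ of zero. Choose a compact neighbourhood $U$ of zero with $U-U\subseteq U'$ and $Ux_i\subseteq U'$ for the ring generators $x_i$. If $X\subseteq\pi(U)$ is a submodule, then $U\cap\pi^{-1}(X)$ is a compact submodule of $V$. Hence $X=0$.

If $M$ is compact, the neighbourhood $\pi(U)$ contains the annihilator of a finite subset of $M^\vee$. The submodule generated by this subset then has annihilator zero, so it is all of $M^\vee$.
\end{proof}

\begin{lemma}\label{lem_T2}
Suppose (T2) holds over $R$ and $R^{op}$.
\begin{enumerate}
\item If $V$ is a vector module and $\tilde M\to M$ a local isomorphism, then $\Hom(V,\tilde M)\to\Hom(V,M)$ is bijective.
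\item Every morphism of vector modules is strict, and its kernel and cokernel are vector modules. In particular, $\Vc_R$ is abelian.
\item If $M$ is a Lie module, then so are its quotients, and so is the source of any immersion into $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Injectivity holds since $V$ has no non-zero morphism to a discrete module. Given $V\to M$, the projection $N:=V\times_M\tilde M\to V$ is a local isomorphism. By rigidity $N^\circ\to V$ is an embedding with open image, hence an isomorphism. This gives the lift.

(2) Let $f\colon W\to V$ be a morphism of vector modules, with kernel $X$. Since $(W/X)^\circ=W/X$, rigidity of $V$ shows that $f$ is strict. By rigidity of $W$, the submodule $X^\circ$ is open in $X$. Hence $W/X^\circ\to V$ is an immersion, and so it is injective. Thus $X=X^\circ$ is a vector module. The cokernel is handled by duality.

(3) Let $V\to M$ be a local isomorphism from a vector module. For a quotient $M''$ of $M$, let $X$ be the kernel of $V\to M''$. Then $V/X^\circ$ is a vector module by (2), and $V/X^\circ\to M''$ is a local isomorphism. For an immersion $N\to M$, put $N':=N\times_MV$. Then $N'\to V$ is an immersion, so $N'^\circ$ is an open vector submodule of $N'$, and $N'^\circ\to N$ is a local isomorphism.
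\end{proof}

\begin{lemma}\label{lem_sum}
Over any ring, a direct sum of two rigid vector modules is rigid.
\end{lemma}

\begin{proof}
Let $f\colon N\to V_1\oplus V_2$ be an immersion and $N_1:=f^{-1}(V_1)$. Then $N_1^\circ$ is open in $N_1$ and embeds as a closed submodule of $V_1$. Hence $N/N_1^\circ\to V_2$ is an immersion. Let $N_2\subseteq N$ be the preimage of $(N/N_1^\circ)^\circ$. It is open and has no proper open submodule, so $N_2=N^\circ$. Both $N_1^\circ\to V_1$ and $N_2/N_1^\circ\to V_2$ are admissible monics. Hence so is $N_2\to V_1\oplus V_2$, by the five lemma for exact categories \cite[Corollary 3.2]{Bu}.
\end{proof}

\section{Splitting off the vector part over a subring}\label{sect_split}

Following \cite{DFO}, we call a ring homomorphism $B\to S$ \emph{quasi-central} if $S$ is a union of $B$-subbimodules which are finitely generated both as left and as right $B$-modules. We call such subbimodules \emph{bifinite}. Sums and products of bifinite subbimodules are bifinite.

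In this section $B$ is Noetherian and tame, and $B\to S$ is quasi-central. The case $B=\Z$ applies to every ring $S$. The superscripts $\circ$ and $b$ refer to $B$.

\begin{lemma}\label{lem_split}
\begin{enumerate}
\item Every $S$-module $M$ has $S$-submodules $C\subseteq U$, with $C$ compact and $U$ open, such that $U/C\cong V\oplus M'$ as $S$-modules. Here $V$ is a vector module over $B$, while $M'$ is locally profinite over $B$ and is a union of compact $B$-submodules.
\item An $S$-module which is a vector module over $B$ is a rigid vector module over $S$.
\end{enumerate}
\end{lemma}

In particular, a vector $S$-module is itself of the form $V\oplus M'$.

\begin{proof}
Let $E=\sum Be_i=\sum e_j'B$ be bifinite. If $X\subseteq M$ is a compact $B$-submodule, then so is $XE=\sum Xe_i$. If $O\subseteq M$ is an open $B$-submodule, then so is
\[
\{m\mid mE\subseteq O\}=\{m\mid me'_j\in O\text{ for all }j\}.
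\]
Hence $M^b$ and $M^\circ$ are stable under $S$. For (2), let $N\to V$ be an immersion of $S$-modules with $V$ a vector module over $B$. Then $N^\circ$ is open and $S$-stable, so it is also the smallest open $S$-submodule. Now use rigidity over $B$.

For (1), choose $B$-submodules $C_0\subseteq U_0$ of $M$ as in (T1). Then $M^b\cap U_0=C_0$. So $M^b$ is closed, and $C_0$ is open in it. The same argument for $M^\vee$ shows that $(M^\vee)^b$ is closed and meets $C_0^\perp$ in $U_0^\perp$. Taking annihilators gives $M^\circ+C_0=U_0$.

Put $C:=M^\circ\cap M^b=M^\circ\cap C_0$ and $U:=M^\circ+M^b$. The addition map $M^\circ\oplus C_0\to U_0$ is proper and surjective, hence open. Therefore
\[
U/C\cong M^\circ/C\oplus M^b/C.
\]
The first summand is isomorphic to $U_0/C_0$ over $B$. The second injects into $M/M^\circ$, so it is locally profinite over $B$ by Lemma \ref{lem_resdisc}.
\end{proof}

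\begin{definition}
A $B$-module $N$ is \emph{finite-dimensional} if it has a profinite submodule $P$ such that $N/P$ is a Lie module.
\end{definition}

\begin{lemma}\label{lem_fd}
Every extension of two Lie $S$-modules is finite-dimensional over $B$.
\end{lemma}

\begin{proof}
First let $N$ be a Lie $S$-module. By Lemma \ref{lem_split} there is a local isomorphism $V\oplus M'\to N$. Let $L\subseteq M'$ be a compact open $B$-submodule and $P$ its image in $N$. As $L$ is compact, $V\oplus M'/L\to N/P$ still has discrete kernel. Hence $V\to N/P$ is a local isomorphism.

It remains to show that finite-dimensional $B$-modules are closed under extensions. Since $B$ is Noetherian, this is true for locally finite modules, and dually for profinite ones. Let $N'\hookrightarrow N\twoheadrightarrow N''$ be exact, with profinite submodules $P'\subseteq N'$ and $P''\subseteq N''$ whose quotients are Lie. Dividing by $P'$, we may assume that $N'$ is Lie. Let $N_1\subseteq N$ be the preimage of $P''$. By (T1) there is a compact submodule $C\subseteq N_1$ such that $N_1/C$ is Lie.

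The module $C':=C\cap N'$ is compact and Lie, and $C/C'\subseteq P''$ is profinite. So $C^\vee\twoheadrightarrow C'^\vee$ has a locally finite kernel and, by Lemma \ref{lem_nss}, a finitely generated target. Choose a finitely generated submodule $D\subseteq C^\vee$ mapping onto $C'^\vee$. Then $C^\vee/D$ is locally finite, and $D\to C'^\vee$ has finite kernel because $B$ is Noetherian. Thus $P:=D^\perp$ is profinite, and $C/P$ contains $C'$ as an open submodule. Now $N/P$ is filtered by the Lie modules $C/P$, $N_1/C$ and $N''/P''$. It is Lie by (T3).
\end{proof}

\begin{proposition}\label{prop_integrate}
Let $N$ be an $S$-module which is finite-dimensional over $B$. Then there is a local isomorphism of $S$-modules $V\oplus N_1\to N$ such that $V$ is a vector module over $B$, $N_1$ is locally profinite over $B$, and $N_1\to N$ is injective.
\end{proposition}

\begin{proof}
(Step 1) Choose a profinite $B$-submodule $P\subseteq N$ and a local isomorphism $V\to N/P$ from a vector $B$-module. By Lemma \ref{lem_T2} (1) it lifts uniquely to $N/P'$ for every open $B$-submodule $P'\subseteq P$. In the limit we get a lift $\iota\colon V\to N$, which has discrete kernel. The map $V\oplus P\to N$ is the pullback of $V\to N/P$, so it is a local isomorphism of $B$-modules.

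(Step 2) We let $S$ act on $V$. Let $E\subseteq S$ be bifinite. For a $B$-module $X$, let $H_E(X):=\Hom_B(E,X)$, with $(\varphi b)(e):=\varphi(be)$. A finite presentation of the right module $E$ exhibits $H_E(X)$ as the set of solutions in $X^m$ of finitely many linear equations. So $H_E(X)$ is locally compact. Moreover, $H_E$ preserves local isomorphisms: a small solution lifts to a small tuple, and on this tuple the equations take small values in a discrete kernel, hence vanish.

Consider the $B$-linear map $V\to H_E(N)$ given by $v\mapsto(e\mapsto\iota(v)e)$. By Lemma \ref{lem_T2} (1) it lifts to $H_E(V)\oplus H_E(P)$. The second component is zero, because $H_E(P)$ embeds into a product of finite modules. We obtain a morphism $\alpha_E\colon V\to H_E(V)$ with
\[
\iota(\alpha_E(v)(e))=\iota(v)e.
\]
It is the only such morphism, since $H_E(\ker\iota)$ is discrete. By this uniqueness, $v\cdot e:=\alpha_E(v)(e)$ does not depend on $E$ and extends the action of $B$. For bifinite $E$ and $E'$, the expression $(v\cdot e)\cdot e'-v\cdot(ee')$ defines a morphism from $V$ to the discrete module $\Hom_B(E\otimes_BE',\ker\iota)$. So it vanishes. Thus $V$ is an $S$-module and $\iota$ is $S$-linear.

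(Step 3) Let $N_1$ be the abstract $S$-module $N$, with the finer group topology in which the compact group $P$ is open. We check that $S$ acts continuously. Let $E=\sum Be_i$ be bifinite. For a small open $B$-submodule $P'\subseteq P$, the $B$-submodule $P'E=\sum P'e_i$ has small image in $N/P$. By Lemma \ref{lem_nss} this image is zero. So every $e\in E$ maps $P'$ continuously into $P$, as required. Finally, $V\oplus N_1\to N$ is a local isomorphism since its restriction to the open subgroup $V\oplus P$ is one.
\end{proof}

\section{Adjoining one operator}\label{sect_operator}

In this section $S$ is generated by a Noetherian tame subring $B$ and one element $x$ such that
\begin{equation}\label{eq_normal}
Bx+B=xB+B.
\end{equation}
Then $\sum_{i\leq n}Bx^i=\sum_{i\leq n}x^iB$ for all $n$, so $B\to S$ is quasi-central.

Let $M$ be an $S$-module and $L$ a compact open $B$-submodule. By \eqref{eq_normal},
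\[
L^+:=L+Lx\qquad\text{and}\qquad L^-:=\{l\in L\mid lx\in L\}
\]
are compact open $B$-submodules. Multiplication by $x$ induces a bijection $L/L^-\to L^+/L$. Put $L_0:=L$, $L_{n+1}:=L_n^+$ for $n\geq0$, and $L_{n-1}:=L_n^-$ for $n\leq0$. By construction,
\begin{equation}\label{eq_gr}
x\colon L_n/L_{n-1}\longrightarrow L_{n+1}/L_n
\end{equation}
is surjective for $n\geq0$ and injective for $n\leq0$.

\begin{definition}
An $S$-module $V$ is \emph{expanding} if $x$ acts as an automorphism of the topological group $V$, and there is a compact open $B$-submodule $L\subseteq Lx$ with $\bigcup_nLx^n=V$ and $\bigcap_nLx^{-n}=0$.
\end{definition}

The groups $Lx^{-n}$ then form a neighbourhood basis of zero, and every compact set lies in some $Lx^n$. It follows that expanding modules are vector modules.

\begin{lemma}\label{lem_willis}
If an $S$-module has a compact open $B$-submodule, then it has $S$-submodules $C\subseteq U$ such that $C$ is compact, $U$ is open and $U/C$ is expanding.
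\end{lemma}

\begin{proof}
Choose $L$ such that $q:=[L^+:L]$ is minimal. By \eqref{eq_gr}, all the groups $L_{n+1}/L_n$ have order at most $q$. Their order equals $[L_n^+:L_n]$ for $n\geq0$, and $[L_{n+1}^+:L_{n+1}]$ for $n<0$. So by minimality it is exactly $q$, and all the maps \eqref{eq_gr} are bijective. Put $C:=\bigcap L_n$ and $U:=\bigcup L_n$. These are $S$-submodules. Since $L_n/C=\varprojlim_mL_n/L_{-m}$, the map $x\colon L_n/C\to L_{n+1}/C$ is an isomorphism for all $n$.
\end{proof}

\begin{lemma}\label{lem_cover}
Let $N$ be an $S$-module which has no small submodules and is locally profinite over $B$. Then $N$ receives a local isomorphism from an expanding module.
\end{lemma}

\begin{proof}
(Step 1) Choose $L$ so small that it contains no non-zero $S$-submodule. Then $\bigcap L_n=0$. For $n\ll0$ the injections \eqref{eq_gr} of finite groups are bijective. Replacing $L$ by some $L_n$ with $n\ll0$, we may thus assume that $x\colon L^-\to L$ is an isomorphism. Its inverse is an open embedding $y\colon L\to L$. Let
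\[
V:=\varinjlim\bigl(L\xrightarrow{\ y\ }L\xrightarrow{\ y\ }\cdots\bigr).
\]
This is a locally compact group with $L$ as an open subgroup. We let $x$ act on it as $y^{-1}$. The inclusion $L\subseteq N$ extends to an open homomorphism $\pi\colon V\to N$ which commutes with $x$ and has discrete kernel. It remains to extend the action of $B$ from $L$ to $V$.

(Step 2) Let $B[X]$ be the ordinary polynomial ring. Let $J$ be the kernel of the surjection $B[X]\to S$ sending $\sum b_iX^i$ to $\sum b_ix^i$. It is a left ideal, so it is finitely generated. For a generator $\sum b_iX^i$, the continuous map
\[
L\longrightarrow V,\qquad l\longmapsto\sum(lb_i)x^i
\]
takes values in the discrete group $\ker\pi$, so it vanishes near zero. Replacing $L$ once more by some $L_n$ does not change $V$. We may therefore assume that this map is zero for all generators, and hence for all elements of $J$.

Consequently the surjection $L\otimes_BB[X]\to V$, $l\otimes X^i\mapsto lx^i$, factors through $L\otimes_BS$. By the usual presentation of a colimit, the kernel of $L\otimes_BS\to V$ is $\sum_iZx^i$, where
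\[
Z:=\{l\otimes x-lx\otimes1\mid l\in L^-\}.
\]
If $xb=b'x+b''$, then $(l\otimes x-lx\otimes1)b=lb'\otimes x-lb'x\otimes1$. So $Z$ is a $B$-submodule, and $\sum_iZx^i=ZS$ is an $S$-submodule. Thus $V$ is an $S$-module and $\pi$ is $S$-linear. The action of $B$ is continuous because it is so on $L$. By construction, $V$ is expanding.
\end{proof}

\begin{proposition}\label{prop_one}
The ring $S$ is tame.
\end{proposition}

\begin{proof}
The hypotheses are left-right symmetric, so we only treat right modules. Property (T1) follows by applying Lemma \ref{lem_willis} to the summand $M'$ of Lemma \ref{lem_split}. This also shows that every vector $S$-module is the direct sum of a vector module over $B$ and an expanding module.

(T2) By Lemmas \ref{lem_sum} and \ref{lem_split} (2), it suffices to show that an expanding module $V$ is rigid. First let $f\colon V'\to V$ be an immersion with $V'$ expanding. Its kernel is discrete and stable under $x^{-1}$, so it is zero. Let $L'\subseteq V'$ and $L\subseteq V$ be as in the definition. The compact set $f(L'x\setminus L')$ misses $Lx^{-c}$ for some $c$. Hence $f(L'x^{n+1}\setminus L'x^n)$ misses $Lx^{n-c}$ for all $n$, and so $f^{-1}(L)\subseteq L'x^c$. Thus $f$ is proper, and therefore a closed embedding.

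Now let $N\to V$ be any immersion. Then $N$ has no small submodules, and it is locally profinite over $B$ by Lemma \ref{lem_resdisc}. Lemma \ref{lem_cover} gives a local isomorphism $V'\to N$ with $V'$ expanding. The composite $V'\to V$ is a closed embedding by the above. Hence $V'$ is an open submodule of $N$, necessarily the smallest one.

(T3) Let $N$ be an extension of two Lie $S$-modules. By Lemma \ref{lem_fd} we may choose $V\oplus N_1\to N$ as in Proposition \ref{prop_integrate}. By Lemma \ref{lem_nss}, $N$ has no small submodules, so the same is true for $N_1$. Hence $N_1$ is Lie by Lemma \ref{lem_cover}, and so is $N$.
\end{proof}

\section{Structure theorems}

\begin{proposition}\label{prop_prod}
Let $B_i\to S$ be quasi-central for $i=1,\dots,n$, with each $B_i$ Noetherian and tame. Suppose $S$ is generated as an abelian group by the products $fb_1\cdots b_n$, where $b_i\in B_i$ and $f$ runs through a finite set. Then $S$ is tame. Every vector $S$-module is a direct sum $V_1\oplus\dots\oplus V_n$ of $S$-modules, where $V_i$ is a vector module over $B_i$.
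\end{proposition}

\begin{proof}
An $S$-module which is locally profinite over each $B_i$ is locally profinite over $S$. Indeed, on a totally disconnected group, equicontinuous sets of endomorphisms are stable under products and under passing to the additive span. The order of the factors plays no role here, so the proof below also applies to $S^{op}$.

Given $M$, apply Lemma \ref{lem_split} for $B_1$. Apply it for $B_2$ to the resulting summand $M'$, and so on. We obtain a compact submodule $C$ and an open submodule $U$ with
\[
U/C\cong V_1\oplus\dots\oplus V_n\oplus M_n,
\]
where $M_n$ is locally profinite over every $B_i$. So $M_n$ has a compact open $S$-submodule. This proves (T1) and the last claim. Now (T2) follows from Lemmas \ref{lem_sum} and \ref{lem_split} (2).

For (T3), let $N$ be an extension of two Lie modules. By Lemma \ref{lem_T2} (3), every module which injects into $N$ is again such an extension. We can therefore apply Lemma \ref{lem_fd} and Proposition \ref{prop_integrate} successively for $B_1,\dots,B_n$. This gives injections $N_n\to\dots\to N_1\to N$, with $N_i$ locally profinite over $B_i$, and a local isomorphism $V\oplus N_n\to N$ with $V$ a vector $S$-module. By Lemma \ref{lem_resdisc}, $N_n$ is locally profinite over all $B_i$, hence over $S$. It also has no small submodules, so it is discrete. Thus $N$ is Lie.
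\end{proof}

The following notions are those of \cite[1.6.10 and 9.4.12]{MR}, with finiteness required on both sides.

\begin{definition}\label{def_constr}
A ring $S$ is an \emph{almost normalizing extension} of a subring $B$ if it is generated by $B$ and elements $x_1,\dots,x_n$ such that
\[
Bx_i+B=x_iB+B\qquad\text{and}\qquad x_ix_j-x_jx_i\in B+\textstyle\sum_lx_lB.
\]
It is a \emph{finite extension} if it is finitely generated as a left and as a right $B$-module. A ring is \emph{constructible} if it is obtained from $\Z$ by finitely many quotients, finite extensions and almost normalizing extensions.
\end{definition}

Ore extensions $B[x;\sigma,\delta]$ and $B[x^{\pm1};\sigma]$, where $\sigma$ is always understood to be an automorphism, are almost normalizing. So is the enveloping algebra over $\Z$ of a Lie ring which is finitely generated as a group. This accounts for the examples in the introduction.

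\begin{theorem}\label{thm_constr}
Every constructible ring is tame.
\end{theorem}

\begin{proof}
An almost normalizing extension of a Noetherian ring is Noetherian \cite[Theorem 1.6.14]{MR}, so all constructible rings are Noetherian. Let $B$ be Noetherian and tame. Its quotients and finite extensions are tame by Proposition \ref{prop_prod} with $n=1$.

Let $S$ be an almost normalizing extension of $B$, and $B_i$ the subring generated by $B$ and $x_i$. It is Noetherian, and tame by Proposition \ref{prop_one}. Put
\[
F:=B+\textstyle\sum_lx_lB=B+\sum_lBx_l.
\]
The relations give $Fx_i+F=x_iF+F$, whence $FB_i=B_iF$. This is a bifinite $B_i$-bimodule whose powers exhaust $S$. So $B_i\to S$ is quasi-central. Modulo $F^{m-1}$, the group $F^m$ is spanned by the ordered monomials $bx_1^{a_1}\cdots x_n^{a_n}$ of degree $m$. Hence $S$ is spanned by $B_1\cdots B_n$, and Proposition \ref{prop_prod} applies.
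\end{proof}

\begin{theorem}\label{thm_arith}
Let $R$ be an order, or let $R=\Z[\Gamma]$ with $\Gamma\subseteq\mathbf{G}(\mathcal{O})$ as in the introduction. Then $R$ is tame, $\Vc_R=\Rep_{\R}(R)$ and $\Lat_R=\Rep_{\Z}(R)$.
\end{theorem}

\begin{proof}
The ring $R$ is finitely generated, and $R^{op}$ is of the same kind. We claim that every totally disconnected module $M$ has a compact open submodule. Let $L\subseteq M$ be a compact open subgroup. For an order take $LR$.

For $\Gamma$ we use \cite[Theorem 1.3]{SW}: given any homomorphism $\Gamma\to G$, every subgroup of $G$ commensurated by $\Gamma$ is commensurable with a subgroup normalized by $\Gamma$. Apply this to $L\subseteq G:=M\rtimes\Gamma$. Intersect the resulting subgroup with $M$ and take the closure. This is a compact open submodule.

Now Lemma \ref{lem_split} for $B=\Z$ gives (T1). It also shows that the vector modules are the finite-dimensional real representations, and that these are rigid. By means of the exponential map, the Lie modules are then exactly the modules whose underlying group is a Lie group. This gives (T3) and the description of $\Lat_R$.
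\end{proof}

\section{Proof of the main theorems}

\subsection{Arbitrary rings}

Write $\mathbb{A}=\R\oplus\mathbb{A}_{fin}$ for the ad\`eles of $\Q$.

\begin{theorem}\label{thm_all}
For every ring $R$ there is a fiber sequence
\[
K(\Rep_{\Q}(R))\longrightarrow K(\Rep_{\R}(R))\oplus K(\LCA_{R,tt})\longrightarrow K(\LCA_R).
\]
The first map is induced by $W\mapsto(W\otimes\R,\,W\otimes\mathbb{A}_{fin})$ and the second by the inclusions. If $R$ is finitely generated, the inclusions induce an equivalence $\bigoplus_pK(\LCA_{R,p})\simeq K(\LCA_{R,tt})$.
\end{theorem}

\begin{proof}
(Step 1) Let $\mathsf{Fd}$ consist of the $R$-modules which are finite-dimensional over $\Z$. By the principal structure theorem, this means $\dim\Hom_{\Z}(\R,M)<\infty$. Since $\R$ is projective in $\LCA_{\Z}$, this is a Serre class, and it satisfies condition (1) of Proposition \ref{prop_exc}. In any module, the maximal compact connected subgroup is a submodule with quotient in $\mathsf{Fd}$. Corollary \ref{cor_exc} (1) gives a fiber sequence
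\begin{equation}\label{eq_fd}
K(\mathsf{Fd}_C)\longrightarrow K(\mathsf{Fd})\longrightarrow K(\LCA_R).
\end{equation}

(Step 2) Let $\mathsf{Td}\subseteq\mathsf{Fd}$ be the Serre class of totally disconnected modules. We apply Proposition \ref{prop_exc} to this inclusion with $\sA=\Rep_{\R}(R)$. Condition (1) is clear, and condition (2) is Proposition \ref{prop_integrate} for $B=\Z$. Hence
\[
K(\Rep_{\R}(R))\oplus K(\mathsf{Td})\simeq K(\mathsf{Fd}).
\]
Next, Corollary \ref{cor_exc} (2) applies to $\LCA_{R,tt}\subseteq\mathsf{Td}$. Indeed, the dual of a morphism with dense image is injective, and the compact subgroups of a totally disconnected module fill out an open topological torsion submodule. The discrete objects of both classes are closed under countable sums. So $K(\LCA_{R,tt})\simeq K(\mathsf{Td})$.

(Step 3) The category $\mathsf{Fd}_C$ is dual to the category of discrete left modules $D$ with $\dim_{\Q}(D\otimes\Q)<\infty$. The functor $-\otimes\Q$ identifies $\Rep_{\Q}(R^{op})$ with the Serre quotient of this category by all torsion modules. The latter have trivial $K$-theory. Hence $-\otimes\Q$ is an equivalence on $K$-theory, and so is its section given by the inclusion. Dualizing and using $\Q^\vee\cong\mathbb{A}/\Q$, we see that $W\mapsto W\otimes\mathbb{A}/\Q$ induces an equivalence $K(\Rep_{\Q}(R))\simeq K(\mathsf{Fd}_C)$.

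Now $W\hookrightarrow W\otimes\mathbb{A}\twoheadrightarrow W\otimes\mathbb{A}/\Q$ is an exact sequence of exact functors with values in $\mathsf{Fd}$. The first factors through the discrete modules. By additivity, the other two induce the same map on $K$-theory. So \eqref{eq_fd} becomes the claimed sequence.

(Step 4) Let $x_1,\dots,x_k$ generate $R$. Let $\sE\subseteq\LCA_{R,tt}$ be the Serre class of modules which have an open pro-$\Sigma$ subgroup for some finite set of primes $\Sigma$. It satisfies condition (1) of Proposition \ref{prop_exc}. Let $L=\prod_pL_p$ be a compact open subgroup of $M\in\LCA_{R,tt}$. The open subgroup $\{l\in L\mid lx_i\in L\text{ for all }i\}$ contains $\prod_{p\notin\Sigma}L_p$ for some finite $\Sigma$. This product is then a compact submodule with quotient in $\sE$.

Let $\sE'\subseteq\sE$ consist of the finite direct sums of topological $p$-torsion modules, for varying $p$. It satisfies the dense image condition of Corollary \ref{cor_exc} (2). If $M\in\sE$ has an open pro-$\Sigma$ subgroup, then the union of its pro-$\Sigma$ subgroups is an open submodule in $\sE'$.

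The categories $(\LCA_{R,tt})_C$, $\sE_C$, $\sE_D$ and $\sE'_D$ are filtered unions of categories admitting a swindle. So Corollary \ref{cor_exc} gives $K(\sE')\simeq K(\sE)\simeq K(\LCA_{R,tt})$. Finally, $\sE'$ is the direct sum of the categories $\LCA_{R,p}$.
\end{proof}

\begin{corollary}
For every ring $R$ there is a short exact sequence
\[
0\longrightarrow K_1(\LCA_{R,tt})\longrightarrow K_1(\LCA_R)\longrightarrow K_1(\Rep_{\R}(R))/K_1(\Rep_{\Q}(R))\longrightarrow0.
\]
\end{corollary}

\begin{proof}
It suffices to show that $K_n(\Rep_{\Q}(R))\to K_n(\Rep_{\R}(R))$ is injective for $n=0,1$. If $W$ is a simple rational representation, then $W\otimes\R$ is semisimple, and distinct $W$ have no constituent in common. By d\'evissage we are reduced to $K_n(\Delta)\to K_n(\Delta\otimes\R)$ for a finite-dimensional division algebra $\Delta$ over $\Q$. This is clear for $n=0$. For $n=1$ it holds because the reduced norm is injective on $K_1(\Delta)$, by Wang's theorem \cite{Wang}.
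\end{proof}

\begin{remark}
One may think of $K_1(\LCA_{R,tt})$ as the subgroup of rational volumes. Indeed, for an order $\mathfrak{A}$, apply Corollary \ref{cor_exc} (2) to the profinite modules inside $\LCA_{\mathfrak{A},tt}$. It identifies $K_1(\LCA_{\mathfrak{A},tt})$ with $K_0$ of the finite modules. For regular $\mathfrak{A}$ this is $K_0(\mathfrak{A},\Q)$.
\end{remark}

\subsection{Tame rings}

\begin{theorem}\label{thm_tame}
Let $R$ be tame. Then $\Lat_R$ is a Serre subcategory of the discrete modules, $\Lambda\mapsto\Lambda_\infty$ is a well-defined exact functor, and
\[
K(\Lat_R)\longrightarrow K(\Vc_R)\longrightarrow K(\LCA_R)
\]
is a fiber sequence. The second map is induced by the inclusion.
\end{theorem}

\begin{proof}
We work over $R^{op}$ and dualize at the end. By (T3) and Lemma \ref{lem_T2} (3), the Lie modules form a Serre class $\Lie$ which satisfies condition (1) of Proposition \ref{prop_exc}. By (T1), every module has a compact submodule with quotient in $\Lie$. Corollary \ref{cor_exc} (1) gives a fiber sequence
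\[
K(\Lie_C)\longrightarrow K(\Lie)\longrightarrow K(\LCA_{R^{op}}).
\]
Next, apply Proposition \ref{prop_exc} with $\sE=\Lie$, with $\sE'$ the discrete modules, and with $\sA=\Vc_{R^{op}}$. This is allowed by Lemma \ref{lem_T2} (2). We find that the inclusion induces $K(\Vc_{R^{op}})\simeq K(\Lie)$.

For each Lie module $M$ choose a local isomorphism $\ell(M)\to M$ from a vector module. By Lemma \ref{lem_T2} (1), $\ell(M)$ is unique up to unique isomorphism and functorial in $M$. The functor $\ell$ is the composite of $\Lie\to\sH/\sH'$ with an inverse of \eqref{eq_equiv}, so it is exact. It is the identity on vector modules, and therefore induces the inverse of the above equivalence. We obtain a fiber sequence
\[
K(\Lie_C)\xrightarrow{\ \ell\ }K(\Vc_{R^{op}})\longrightarrow K(\LCA_{R^{op}}).
\]
Duality turns this into the claim, with $\Lambda_\infty=\ell(\Lambda^\vee)^\vee$.
\end{proof}

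\begin{theorem}\label{thm_les}
Let $R$ be tame.
\begin{enumerate}
\item Every object of $\Vc_R$ has finite length.
\item The endomorphism ring of a simple vector module is a finite field, or a division algebra of finite dimension over a local field.
\item The long exact sequence stated in the introduction holds for $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The identity component of a vector module $V$ has no compact subgroups, since its maximal compact subgroup is a submodule. So it is a real vector space. It is thus a vector module, and it has finite length. Dividing by it, we may assume that $V$ is totally disconnected.

Let $x_1,\dots,x_k$ generate $R$. For a compact open subgroup $L\subseteq V$, we now put
\[
L^+:=L+\textstyle\sum_iLx_i,\qquad L^-:=\{l\in L\mid lx_i\in L\text{ for all }i\},\qquad\partial(V):=\min_L\,[L^+:L].
\]
If $V\neq0$, then $\partial(V)\geq2$. Let $V'\hookrightarrow V\twoheadrightarrow V''$ be exact, and let $\bar L$ be the image of $L$ in $V''$. Then
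\[
[L^+:L]=[L^+\cap V':L\cap V']\cdot[\bar L^+:\bar L]\geq\partial(V')\partial(V'').
\]
So the length of $V$ is at most $\log_2\partial(V)$.

(2) Let $V$ be simple and $\Delta:=\End(V)$, a division ring. The claim is clear if $V$ is a real vector space, so let $V$ be totally disconnected. The iterates of $L\mapsto L^+$ exhaust $V$, and those of $L\mapsto L^-$ form a neighbourhood basis of zero. All of them are preserved by
\[
\mathcal{O}_L:=\{f\in\Delta\mid f(L)\subseteq L\}.
\]
By Ascoli's theorem, $\mathcal{O}_L$ is a compact open subring of $\Delta$ in the compact-open topology. A non-discrete locally compact division ring is finite-dimensional over a local field \cite{War}. So we may assume that $\Delta$ is discrete. Then all $\mathcal{O}_L$ are finite.

Let $f\in\Delta^\times$, and view $V$ as an $R[t]$-module with $t$ acting by $f$. Apply Lemma \ref{lem_split} to $\Z[t]\to R[t]$. As $V$ is simple, it is either locally profinite or a vector module over $\Z[t]$. In the second case it is expanding, by Lemma \ref{lem_willis}. So $f$ or $f^{-1}$ lies in some $\mathcal{O}_L$, and $f$ has finite order. By Jacobson's commutativity theorem, $\Delta$ is an algebraic field extension of some $\F_p$.

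For a Haar measure $\mu$ we have $\mu(L+L')\mu(L\cap L')=\mu(L)\mu(L')$. Moreover $(L+L')^+=L^++L'^+$ and $(L\cap L')^+\subseteq L^+\cap L'^+$. It follows that the subgroups which attain $\partial(V)$ are closed under sums. They are also permuted by $\Delta^\times$. Hence every finite subfield of $\Delta$ preserves such a subgroup $L$, and acts on $L^+/L\neq0$. It therefore has at most $\partial(V)$ elements. So $\Delta$ is finite.

(3) Let $\mathsf{Fin}\subseteq\Lat_R$ denote the finite modules. They form the kernel of the exact functor $\Lambda\mapsto\Lambda_\infty$. So this functor factors through $\Lat_R/\mathsf{Fin}$, and this quotient has finite length by (1). Take the cofibers of the maps from $K(\Lat_R)$ to $K(\Lat_R/\mathsf{Fin})$ and to $K(\Vc_R)$. By localization and Theorem \ref{thm_tame} we get a cocartesian square
\[
\xymatrix{K(\Lat_R/\mathsf{Fin})\ar[r]\ar[d]&K(\Vc_R)\ar[d]\\ \Sigma K(\mathsf{Fin})\ar[r]&K(\LCA_R).}
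\]
By d\'evissage, the $K$-theory of an abelian category of finite length is the direct sum of the $K$-theories of the endomorphism rings of its simple objects. The Mayer--Vietoris sequence of the square is the desired sequence.
\end{proof}

\section{Solvable groups}

\subsection{A vector module with finite endomorphism ring}\label{subsect_sol}

Suppose first that $R$ is finite over a central subring generated by $t_1,\dots,t_n$. By Proposition \ref{prop_prod} and Lemma \ref{lem_willis}, every totally disconnected simple vector module is expanding for one of the $t_i$. In particular its endomorphism ring is infinite. This fails for polycyclic groups.

Let $N:=\Z[\sqrt2]$ and $\lambda:=1+\sqrt2$. Let $\Gamma:=N\rtimes\langle x\rangle$, where $x^{-1}ax=\lambda a$ for $a\in N$. Fix an embedding $N\subseteq\Z_7$. Let $\sigma$ be the continuous automorphism of the field $\F_7((s))$ with $\sigma(1+s)=(1+s)^\lambda$. We let $\Gamma$ act on $V:=\F_7((s))$ by
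\[
v\cdot a:=(1+s)^av,\qquad v\cdot x:=s^{-1}\sigma(v).
\]

\begin{proposition}
The module $V$ is a simple vector module with $\End(V)=\F_7$, and it contributes a direct summand $K(\F_7)$ to $K(\LCA_{\Z[\Gamma]})$.
\end{proposition}

\begin{proof}
The subgroup $\F_7[[s]]$ shows that $V$ is expanding for $x$, so it is a vector module. A non-zero submodule is an $\F_7[[s]]$-module, hence open, hence all of $V$. An endomorphism commutes with multiplication by $s$, so it is multiplication by some $c\in\F_7((s))$, and $\sigma(c)=c$. If $c\notin\F_7$, then $\F_7((s))$ is finite over the closure of $\F_7(c)$. This is impossible because $\sigma$ has infinite order.

By Theorem \ref{thm_tame} and d\'evissage, it remains to show that $V$ is not a composition factor of any $W=\Lambda_\infty$. Suppose it is. We may assume that $\Lambda\subseteq W$ and that $\Lambda$ is simple modulo finite modules. Then multiplication by $7$ is zero or invertible on $W$. Since $7V=0$, it is zero, and $W$ is totally disconnected.

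Write $W=W_1\oplus W_2$ as in Lemma \ref{lem_split} for $B=\Z[N]$, with $W_1$ a vector module over $B$. On each composition factor of $W_1$ in $\Vc_B$, the Haar modulus defines a homomorphism $N\to\R^\times_{>0}$. It is non-trivial, because some element of $N$ is expanding on that factor. The element $x$ permutes these finitely many homomorphisms, so they vanish on $(\lambda^m-1)N$ for some $m\geq1$. As this subgroup has finite index, we conclude that $W_1=0$.

Thus $W$ is a union of compact $B$-submodules, and $N$ has finite orbits on $\Lambda$. By Lemma \ref{lem_nss}, $\Lambda$ is finitely generated. So the normal subgroup $mN$ acts trivially on $\Lambda$ for some $m\geq1$. Since $W^\vee\to\Lambda^\vee$ is a local isomorphism, the fixed points of $mN$ form an open submodule of $W^\vee$, which must be all of $W^\vee$. But $mN$ acts non-trivially on $V$, a contradiction.
\end{proof}

\subsection{The limits of tameness}

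\begin{proposition}\label{prop_metab}
Let $G$ be a finitely generated metabelian group. Then $\Z[G]$ is tame if and only if $G$ is polycyclic.
\end{proposition}

\begin{proof}
One direction is Theorem \ref{thm_constr}. Suppose $G$ is not polycyclic. Put $A:=[G,G]$ and $Q:=G/A$. Then $A$ is finitely generated over $\Z[Q]$, but not over $\Z$. So its support contains a prime $\mathfrak{p}$ such that $\Z[Q]/\mathfrak{p}$ is not finitely generated as a group. Let $\kappa$ be the residue field at $\mathfrak{p}$ and $\chi\colon Q\to\kappa^\times$ the natural character. There is a non-zero $Q$-linear map $A\to\kappa$, and some $\chi(q)$ is not integral over $\Z$.

We embed $\kappa$ into a non-archimedean local field $F$ such that $|\chi(q)|>1$. This is clearly possible for the subfield generated by $\chi(q)$. The embedding extends to $\kappa$ after a finite extension of $F$, because local fields have infinite transcendence degree.

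Since $\chi(q)\neq1$, we have $H^*(Q,F_\chi)=0$. Hence $H^1(G,F_\chi)\cong\Hom_Q(A,F_\chi)\neq0$. We obtain a two-dimensional representation $F_\chi\hookrightarrow X\twoheadrightarrow F$, with trivial action on the quotient, on which some $a\in A$ acts as a non-trivial unipotent element. A compact submodule $C\subseteq X$ meets $F_\chi$ trivially. So $C(a-1)=0$, which forces $C\subseteq F_\chi$ and hence $C=0$. If (T1) held, $X$ would therefore have an open vector submodule. But every vector module maps to zero in the trivial module $F$, and $F_\chi$ is not open in $X$.
\end{proof}

Property (T1) passes to quotient rings. So free rings and free group rings on at least two generators are not tame either. Theorem \ref{thm_all} still applies to them, but we have no formula for their terms $K(\LCA_{R,p})$. None of these counterexamples is Noetherian.

\begin{question}
Is every finitely generated Noetherian ring tame?
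\end{question}

\begin{thebibliography}{BHvR21}

\bibitem[AB18]{AB} P. Arndt and O. Braunling, \emph{On the automorphic side of the $K$-theoretic Artin symbol}, arXiv:1803.00507.

\bibitem[BVdB03]{BVdB} A. Bondal and M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[Bra17]{Br17} O. Braunling, \emph{$K$-theory of locally compact modules over rings of integers}, arXiv:1710.10819.

\bibitem[Bra19]{Br19} O. Braunling, \emph{On the relative $K$-group in the ETNC}, New York J. Math. \textbf{25} (2019), 1112--1177; arXiv:1806.10856.

\bibitem[Bra20]{Br20} O. Braunling, \emph{On the relative $K$-group in the ETNC, Part III}, New York J. Math. \textbf{26} (2020), 656--687.

\bibitem[Bra23]{Br23} O. Braunling, \emph{Local compactness as the $K(1)$-local dual of finite generation}, arXiv:2301.05943.

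\bibitem[Bra25]{Br25} O. Braunling, \emph{$K$-theoretic Poitou--Tate duality in higher dimensions: proper case}, arXiv:2504.14153.

\bibitem[BHvR20]{BHR1} O. Braunling, R. Henrard and A.-C. van Roosmalen, \emph{$K$-theory of locally compact modules over orders}, arXiv:2006.10878.

\bibitem[BHvR21]{BHR2} O. Braunling, R. Henrard and A.-C. van Roosmalen, \emph{A non-commutative analogue of Clausen's view on the id\`ele class group}, arXiv:2109.04331.

\bibitem[BR25]{BR} O. Braunling and F. Ren, \emph{Structure theorems for the heart of LCA}, arXiv:2512.03338.

\bibitem[B\"uh10]{Bu} T. B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem[BF01]{BF} D. Burns and M. Flach, \emph{Tamagawa numbers for motives with (non-commutative) coefficients}, Doc. Math. \textbf{6} (2001), 501--570.

\bibitem[CM11]{CM} P.-E. Caprace and N. Monod, \emph{Decomposing locally compact groups into simple pieces}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 97--128.

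\bibitem[Cla17]{Cl} D. Clausen, \emph{A $K$-theoretic approach to Artin maps}, arXiv:1703.07842.

\bibitem[Cor23]{Co} Y. Cornulier, \emph{Locally compact modules over abelian groups and compactly generated metabelian groups}, arXiv:2311.11360.

\bibitem[DFO94]{DFO} Yu. Drozd, V. Futorny and S. Ovsienko, \emph{Harish-Chandra subalgebras and Gelfand--Zetlin modules}, in: Finite-dimensional algebras and related topics, Kluwer, 1994, 79--93.

\bibitem[HS07]{HS} N. Hoffmann and M. Spitzweck, \emph{Homological algebra with locally compact abelian groups}, Adv. Math. \textbf{212} (2007), 504--524.

\bibitem[MR01]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem[Qui73]{Qu} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Sch99]{Sch} J.-P. Schneiders, \emph{Quasi-abelian categories and sheaves}, M\'em. Soc. Math. Fr. \textbf{76} (1999).

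\bibitem[SW13]{SW} Y. Shalom and G. A. Willis, \emph{Commensurated subgroups of arithmetic groups, totally disconnected groups and adelic rigidity}, Geom. Funct. Anal. \textbf{23} (2013), 1631--1683; arXiv:0911.1966.

\bibitem[Wan50]{Wang} S. Wang, \emph{On the commutator group of a simple algebra}, Amer. J. Math. \textbf{72} (1950), 323--334.

\bibitem[War89]{War} S. Warner, \emph{Topological fields}, North-Holland Math. Stud. 157, 1989.

\bibitem[Wil15]{Wi} G. A. Willis, \emph{The scale and tidy subgroups for endomorphisms of totally disconnected locally compact groups}, Math. Ann. \textbf{361} (2015), 403--442.

\end{thebibliography}
\end{document}
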